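\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}
\newcommand\qkne[2]{qK_{#1:#2}}

\def\proof{\noindent{{\sl Proof. }}}
\def\qed{\nobreak\ \hfill$\Box$\medbreak}

\title{Colouring Skew Lines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-Kneser graph $\qkne v2$ is the graph on the lines of $PG(v-1,q)$ in which skew lines
are adjacent.  Chowdhury, Godsil and Royle proved that its chromatic number is $q^2+q$ for
$v=4$ and $(q^{v-1}-1)/(q-1)$ for $v\ge5$, and they described all colourings with this many
colours.  We give a short, self-contained proof of the whole result.  It rests on the fact that
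$a$ points of a projective plane of order $q$ meet at most $aq+1$ lines, and it treats all values
of $q$ alike.
\end{abstract}

\section{Introduction}

The \textsl{$q$-Kneser graph} $\qkne vk$ is obtained from the Kneser graph by replacing
disjoint $k$-subsets of a $v$-set with trivially intersecting $k$-dimensional subspaces of
$GF(q)^v$.  Our subject is the case $k=2$.  Here the vertices are the lines of $PG(v-1,q)$, and
a colouring must give different colours to skew lines.  We write $[n]=(q^n-1)/(q-1)$.

Chowdhury, Godsil and Royle \cite{cgr} proved that
\[
\chi(\qkne42)=q^2+q
\]
and that, if $v\ge5$,
\[
\chi(\qkne v2)=[v-1].
\]
They also determined the optimal colourings.  In each of them the colours can be identified
with points and planes, so that every line is incident with its colour.  When $v\ge5$ the colours
are the points of a hyperplane, and when $v=4$ they form a \textsl{standard cover}, as defined
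in \sref{three}.  We prove all of these statements, using only the elementary incidence
properties of projective spaces.

\medbreak
The result has several relatives.  Under the Klein correspondence, the case $v=4$ asks for the
smallest covers of the Klein quadric by planes, and these were found by Eisfeld, Storme and
Sziklai \cite{ess}.  Blokhuis, Brouwer and Sz\H{o}nyi \cite[Proposition~5.1]{bbs} classified
the smallest sets of points and hyperplanes that cover the $k$-dimensional subspaces of
$GF(q)^{2k}$.  Adriaensen, De Boeck and Denaux \cite{add} later proved this independently.
For the chromatic number when $k>2$, see \cite{hm,bbs,ihr}.

Our main simplification is in the classification for $v=4$.  In \cite{cgr} this takes six lemmas,
one of them for covers with only $q$ planes, and then a long final count.  The proof in \cite{add},
which works in every odd projective dimension, studies tangents and secants to place the points of
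the cover in a subspace, dualises, and then aligns the two subspaces by a count that uses a
theorem of Beutelspacher on blocking sets.  We look instead at a single point $x$.  Exactly $q$
planes of the cover pass through $x$, and they must cover $q^2+1$ lines on $x$.  This forces
them into a pencil, and the remaining plane of the pencil contains all points of the cover.  The
structure of the cover can then be read off in that plane.

The other ingredients are known, and we include their proofs.  The reduction to covers, the
standard covers and the planar count are in \cite{cgr}.  The point $x$ also occurs there, in the
proof of Theorem~7.7, although the pencil is not deduced from it.  Our proof of the bound
$q^2+q$ is the dual of the argument of \cite[Lemmas~4.1 and~4.2]{add}, specialised to lines.
For $v\ge5$ we use a special case of an inequality of Metsch \cite{metsch}, much as it is used
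for points and hyperplanes in \cite[Section~3]{add}.  This case has a proof of a few lines, and it
removes the separate treatment of $q=2$, $v=5$ in \cite{cgr}.  We have not been able to
consult the proofs in \cite{bbs,ess,metsch}, so our comparisons are with \cite{cgr} and \cite{add}.

\section{Colourings and Covers}
\label{sec:covers}

A line or plane \textsl{misses} a set $A$ of points if it contains no point of $A$.  A
\textsl{cover} of $PG(v-1,q)$ is a pair $(A,B)$, where $A$ is a set of points and $B$ is a set
of planes, such that every line that misses $A$ lies in a plane of $B$.  Its \textsl{size} is
$|A|+|B|$.  Given a cover, we may colour each line with any member of $A\cup B$ incident
with it.  Lines of the same colour then meet, so this is a colouring of $\qkne v2$.

\begin{lemma}
\label{lem:covers}
The chromatic number of $\qkne v2$ is the least size of a cover of $PG(v-1,q)$.  The optimal
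colourings are exactly those obtained as above from the covers of least size.
\end{lemma}

\proof
It is enough to show that the lines of a colour class have a common point or lie in a common
plane, for then every colouring with $n$ colours gives a cover of size at most $n$.  Suppose
two lines of the class meet at $p$ and span the plane $P$.  A line meeting both of them passes
through $p$ or lies in $P$.  But a line through $p$ that is not in $P$ is skew to every line of $P$
that is not on $p$.  So either all lines of the class pass through $p$, or they all lie in $P$.\qed

The rest of the paper depends on the following count.

\begin{lemma}
\label{lem:plane}
In a projective plane of order $q$, a set of $a$ points meets at most $aq+1$ lines.  If equality
holds, the set is non-empty and collinear.  Dually, $a$ lines contain at most $aq+1$ points, and if
equality holds they are concurrent.
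\end{lemma}

\proof
The empty set meets no line, so let $z$ be a point of the set.  There are $q+1$ lines on $z$, and
each of the other $a-1$ points lies on $q$ lines that avoid $z$.  This gives at most $aq+1$ lines.
If equality holds, no line that avoids $z$ contains two points of the set, and so the set lies on a
line through $z$.\qed

\section{Three Dimensions}
\label{sec:three}

In this section we prove that $\chi(\qkne42)=q^2+q$.  Take a plane $\pi$ of $PG(3,q)$ and $t$
concurrent lines $g_1,\ldots,g_t$ in $\pi$, where $1\le t\le q$.  Let $A$ consist of the
$q(q+1-t)$ points of $\pi$ that lie on no $g_j$, and let $B$ consist of the $tq$ planes other than
$\pi$ that contain some $g_j$.  A line that misses $A$ either is one of the $g_j$, or meets $\pi$
in a single point, which lies on some $g_j$.  In both cases it lies in a plane of $B$.  Thus $(A,B)$
is a cover of size $q^2+q$, and such covers are called \textsl{standard}.

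\begin{lemma}
\label{lem:trace}
If $(A,B)$ is a cover of $PG(3,q)$ and $P$ is a plane not in $B$, then
\[
|B|+q\,|A\cap P|\ge q^2+q.
\]
If equality holds, then $A\cap P$ is non-empty and collinear, and $H\mapsto H\cap P$ is a
bijection from $B$ to the set of lines of $P$ that miss $A$.
\end{lemma}

\proof
By \lref{plane}, at least $q^2+q-q|A\cap P|$ lines of $P$ miss $A$.  Each of them lies in a plane
$H$ of $B$, and so equals $H\cap P$.  This gives the inequality.  If it is tight, then equality holds
in \lref{plane} and exactly $|B|$ lines of $P$ miss $A$, whence the other claims.\qed

\begin{theorem}
\label{thm:bound}
The least size of a cover of $PG(3,q)$ is $q^2+q$.
\end{theorem}

\proof
Let $(A,B)$ be a cover of least size, so that $|A|+|B|\le q^2+q$.  A point outside $A$ is on
$q^2+q+1$ lines, and one of these must miss $A$.  Hence $B$ contains a plane $H_0$.  Since
$H_0$ cannot be deleted from the cover, it contains a line $\ell$ that misses $A$ and lies in no
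other plane of $B$.

Let $P_1,\ldots,P_q$ be the planes on $\ell$ other than $H_0$.  They are not in $B$, and the sets
$A\cap P_i$ are disjoint, with union $A\setminus H_0$.  Adding the inequalities of \lref{trace}
for these $q$ planes and dividing by $q$, we get
\begin{equation}
\label{eq:sum}
|B|+|A\setminus H_0|\ge q^2+q.
\end{equation}
So $|A|+|B|=q^2+q$.\qed

\section{Smallest Covers}
\label{sec:smallest}

The classification comes from the case of equality in \eqref{eq:sum}.

\begin{theorem}
\label{thm:standard}
Every cover of $PG(3,q)$ of size $q^2+q$ is standard.
\end{theorem}

\proof
Let $(A,B)$ be such a cover, and choose $H_0$, $\ell$ and $P_1,\ldots,P_q$ as in the proof of
\tref{bound}.  By \eqref{eq:sum}, the plane $H_0$ misses $A$ and equality holds in
\lref{trace} for every $P_i$.  Thus $A\subseteq P_1\cup\cdots\cup P_q$, each $A\cap P_i$ is
non-empty and collinear, and for each $i$
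\begin{equation}
\label{eq:bij}
H\mapsto H\cap P_i\ \text{ is a bijection from $B$ to the lines of $P_i$ that miss $A$.}
\end{equation}
It follows that every plane of $B$ misses $A$.  Conversely, since $|B|<q^2+q$, \lref{trace}
shows that every plane that misses $A$ is in $B$.

We claim that $A$ lies in a plane.  Take a line $m$ of $P_1$ that contains $A\cap P_1$, and let
$x$ be the point where $m$ meets $\ell$.  Of the $q+1$ lines on $x$ in $P_1$, only $m$ meets
$A$.  By \eqref{eq:bij}, exactly $q$ planes of $B$ pass through $x$.  By \eqref{eq:bij} again,
in every $P_i$ exactly $q$ lines on $x$ miss $A$, and so just one meets $A$.  Therefore only $q$
lines on $x$ meet $A$, and the other $q^2+1$ lie in the $q$ planes of $B$ on $x$.  The lines and
planes on $x$ are the points and lines of a projective plane of order $q$, so by \lref{plane} these
$q$ planes have a line in common.  As they all miss $A$, the remaining plane $\pi$ on that line
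contains $A$.

Let $g_1,\ldots,g_t$ be the lines of $\pi$ that miss $A$.  The planes that miss $A$, that is, the
planes of $B$, are then the $tq$ planes other than $\pi$ that contain some $g_j$.  Since
$0<|B|<q^2+q$, we have $1\le t\le q$.  If $y\in\pi\setminus A$, then a line on $y$ that is not
in $\pi$ misses $A$.  It therefore lies in a plane of $B$, and so $y$ is on some $g_j$.  Hence
the union of the lines $g_j$ is $\pi\setminus A$, and its size is
\[
q^2+q+1-|A|=|B|+1=tq+1.
\]
By \lref{plane} these lines are concurrent, and $(A,B)$ is standard.\qed

\section{Higher Dimensions}
\label{sec:higher}

To treat $v\ge5$, we extend the planar count by averaging over hyperplanes.  The resulting
inequality is a special case of \cite[Theorem~1.2]{metsch}.

\begin{lemma}
\label{lem:miss}
If $v\ge3$ and $A$ is a set of points of $PG(v-1,q)$, then at least $q^{v-2}([v-1]-|A|)$ lines
miss $A$.
\end{lemma}

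\proof
We use induction on $v$, the case $v=3$ being \lref{plane}.  Let $v\ge4$, and let $e$ be the
number of lines that miss $A$.  If $A$ is empty, then $e=[v][v-1]/(q+1)\ge q^{v-2}[v-1]$.

Otherwise fix $z\in A$, and let $\Pi$ run over the $q^{v-1}$ hyperplanes that do not contain
$z$.  Each point other than $z$ lies in $q^{v-2}$ of them, and each line not on $z$ lies in
$q^{v-3}$ of them.  Applying the induction hypothesis in each $\Pi$, we find that
\[
q^{v-3}e\ \ge\ \sum_\Pi q^{v-3}\bigl([v-2]-|A\cap\Pi|\bigr)
  \ =\ q^{v-3}\bigl(q^{v-1}[v-2]-q^{v-2}(|A|-1)\bigr).
\]
Since $q[v-2]+1=[v-1]$, this is the required bound.\qed

\begin{theorem}
\label{thm:higher}
If $v\ge5$, the least size of a cover of $PG(v-1,q)$ is $[v-1]$.  A cover $(A,B)$ has this size if
and only if $B$ is empty and $A$ is the set of points of a hyperplane.
\end{theorem}

\proof
A hyperplane has $[v-1]$ points and meets every line, so it gives a cover.  Conversely, let $(A,B)$
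be a cover with $|A|+|B|\le[v-1]$.  Every line that misses $A$ lies in a plane of $B$, and so by
\lref{miss}
\[
q^{v-2}|B|\ \le\ q^{v-2}\bigl([v-1]-|A|\bigr)\ \le\ (q^2+q+1)|B|.
\]
But $q^{v-2}\ge q^3>q^2+q+1$.  Hence $B$ is empty and $|A|=[v-1]$.

What remains is a case of the theorem of Bose and Burton \cite{bobu}, with its usual proof.  Each
of the $[v-1]$ lines on a point outside $A$ meets $A$, and must therefore meet it exactly once.
So any line with two points in $A$ is contained in $A$.  Thus $A$ is a subspace with $[v-1]$
points, that is, a hyperplane.\qed

By \lref{covers}, Theorems \ref{thm:bound}, \ref{thm:standard} and \ref{thm:higher} give the
chromatic number and the optimal colourings of $\qkne v2$ for all $v\ge4$ and all $q$.

The uniform argument also repairs a small gap.  In the arXiv version of \cite{cgr}, the case $q=2$,
$v=5$ ends with the claim that the union of three planes of $PG(4,2)$ has fewer than $19$ points.
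However, three planes on a common point that are otherwise pairwise disjoint contain exactly $19$.
\tref{higher} shows that the result stated there is nonetheless correct.

\begin{thebibliography}{9}

\bibitem{add}
S.~Adriaensen, M.~De Boeck and L.~Denaux, Blocking subspaces with points and hyperplanes,
\textsl{Australas. J. Combin.} \textbf{85} (2023), 340--349.  Numbering as in arXiv:2208.14773.

\bibitem{hm}
A.~Blokhuis, A.~E. Brouwer, A.~Chowdhury, P.~Frankl, T.~Mussche, B.~Patk\'os and
T.~Sz\H{o}nyi, A Hilton--Milner theorem for vector spaces,
\textsl{Electron. J. Combin.} \textbf{17} (2010), \#R71.

\bibitem{bbs}
A.~Blokhuis, A.~E. Brouwer and T.~Sz\H{o}nyi, On the chromatic number of $q$-Kneser graphs,
\textsl{Des. Codes Cryptogr.} \textbf{65} (2012), 187--197.

\bibitem{bobu}
R.~C. Bose and R.~C. Burton, A characterization of flat spaces in a finite geometry and the
uniqueness of the Hamming and the MacDonald codes,
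\textsl{J. Combin. Theory} \textbf{1} (1966), 96--104.

\bibitem{cgr}
A.~Chowdhury, C.~Godsil and G.~Royle, Colouring lines in projective space,
\textsl{J. Combin. Theory Ser. A} \textbf{113} (2006), 39--52.  Numbering as in
arXiv:math/0507319.

\bibitem{ess}
J.~Eisfeld, L.~Storme and P.~Sziklai, Minimal covers of the Klein quadric,
\textsl{J. Combin. Theory Ser. A} \textbf{95} (2001), 145--157.

\bibitem{ihr}
F.~Ihringer, The chromatic number of the $q$-Kneser graph for large $q$,
\textsl{Electron. J. Combin.} \textbf{26} (2019), \#P1.50.

\bibitem{metsch}
K.~Metsch, How many $s$-subspaces must miss a point set in $PG(d,q)$,
\textsl{J. Geom.} \textbf{86} (2006), 154--164.

\end{thebibliography}

\end{document}
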